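\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\dr}{\mathbf d}
\newcommand{\ldr}[1]{\pounds_{#1}}
\newcommand{\ip}[1]{\mathbf i_{#1}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Leg}{Leg}
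\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Lie 2-algebroids and Courant algebroids]{Lie 2-algebroids and Courant algebroids -- the correspondence without linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53D17, Secondary: 58A50, 17B70}

\begin{abstract}
By results of Li-Bland and Jotz Lean, Lie $2$-algebroids are equivalent to VB-Courant algebroids with their linear morphisms. We remove the linearity assumptions on the objects and on the isomorphisms in this correspondence. A Courant algebroid is shown to come from a Lie $2$-algebroid as soon as it can be retracted by a path of homotheties. Every smooth germ of Courant isomorphism between VB-Courant algebroids, at points of their zero sections, is shown to be isotopic to a Legendre transform, which dualises a representation up to homotopy. Germs of contractible Courant algebroids are therefore classified by germs of Lie $2$-algebroids up to duality.

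We deduce that a nontrivial germ of Courant algebroid comes from at most $2^{d-1}$ germs of Lie $2$-algebroids, where $d$ is their total dimension, and that this bound is sharp. A global Courant isomorphism yields local dualities everywhere, and a global duality in the case of Lie $2$-algebras. An example shows that there is no global duality in general. The classification holds for Lie $n$-algebroids of every degree $n\geq 1$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
A Lie algebra $\g$ defines a quadratic Lie algebra, its double $\g\ltimes\g^*$. One recovers $\g$ from the double if one knows the decomposition into $\g$ and $\g^*$, but not otherwise. Indeed, let $\g=\h\ltimes V$ be the semi-direct product of a Lie algebra with a representation. The bracket and the pairing on
\[\g\ltimes\g^*=\h\oplus V\oplus V^*\oplus\h^*\]
treat $V$ and $V^*$ symmetrically, and so $\h\ltimes V$ and $\h\ltimes V^*$ have the same double. An instance appears in \v Snobl and Hlavat\'y's list of six-dimensional Drinfeld doubles \cite{SnHl02}, where the Bianchi algebras $5$ and $6_0$ have isomorphic doubles.

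The double is the simplest case of the Courant algebroid of a Lie $2$-algebroid. Li-Bland \cite{LiBland12} found that Lie $2$-algebroids correspond to \emph{VB-Courant algebroids}, which are double vector bundles with a linear Courant algebroid structure. Jotz Lean \cite{Jotz19} described this correspondence in splittings and proved that it is an equivalence of categories. Linearity is assumed twice in these results. The Courant algebroids come with a compatible vector bundle structure, and the morphisms have to respect it. This paper determines what remains of the correspondence when the vector bundle structure is not given and the isomorphisms are arbitrary.

The answer is that the example above is, locally, the only phenomenon that occurs. Let $\V\to\N$ be a vector bundle in the category of Lie $2$-algebroids. In a splitting, $\V$ is the semi-direct product of $\N$ with a $3$-term representation up to homotopy. We say that $\V$ and $\V^*[2]$ are \emph{dual} Lie $2$-algebroids. Their Courant algebroids are isomorphic via a \emph{Legendre transform}, which is not linear unless $\V$ has rank zero. We prove the following.
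\begin{enumerate}
\item A Courant algebroid comes from a Lie $2$-algebroid if and only if it admits a deformation retraction $(\varphi_t)_{t\in[0,1]}$ in which $\varphi_t$ preserves the anchor and the bracket and multiplies the pairing by $t$ (Theorem \ref{thm:retraction}). For germs, any smooth path of such homotheties suffices (Theorem \ref{thm:contraction}). We call these germs \emph{contractible}.
\item Every germ of Courant isomorphism between two VB-Courant algebroids, at points of the zero sections, is isotopic to a Legendre transform composed with linear isomorphisms (Theorem \ref{thm:main}). This is our main theorem.
\end{enumerate}
Together they give a bijection
\begin{equation}\label{eq:bijection}
\frac{\{\text{germs of Lie $2$-algebroids}\}}{\text{duality}}\;\longleftrightarrow\;
\frac{\{\text{contractible germs of Courant algebroids}\}}{\text{isomorphism}},
\end{equation}
whose right-hand side involves no double vector bundle. All objects are of class $C^\infty$, and no rank is assumed to be constant.

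\subsubsection*{Motivation and method}
Earlier extensions of the correspondence raise the degree and keep the linear structure. Sheng \cite{Sheng20} relates split Lie $3$-algebroids to split VB-CLWX $2$-algebroids, and Heuer and Jotz \cite{HeJo23} describe graded manifolds of any degree by symmetric multiple vector bundles. Without the linear structure one has to ask whether it exists and how far it is unique. We answer both questions in every degree $n\geq1$.

Uniqueness amounts to the following statement: two scalar multiplications on the same germ commute after one of them is conjugated by an automorphism. On the tangent space at the base point this follows from the conjugacy of maximal split tori in real algebraic groups. The difficulty is the passage from the tangent space to a smooth germ, for which we need an invariant submanifold that is also Lagrangian and tangent to the homological vector field. We obtain it by reflecting a submanifold with one scalar multiplication, taking the midpoint with respect to the other, and iterating. Every step preserves the structure exactly, and the iteration converges in $C^\infty$.

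\subsubsection*{Applications}
For a germ of Lie $2$-algebroid of total dimension $d$ with nonzero homological vector field, the corresponding class in \eqref{eq:bijection} contains at most $2^{d-1}$ isomorphism classes, and this bound is attained for all $d\geq2$ (Theorem \ref{thm:count}). Two real Lie algebras have isomorphic doubles if and only if they are of the form $\h\ltimes V$ and $\h\ltimes V^*$ (Corollary \ref{cor:point}). In degree $1$, the main theorem determines which germs of Lie algebroids have Poisson diffeomorphic duals.

One would like \eqref{eq:bijection} to hold globally. It does not: we construct two Lie algebroids with isomorphic Courant algebroids that are not related by any chain of dualities (Proposition \ref{prop:counter}). We prove instead that a global Courant isomorphism forces the two Lie $2$-algebroids to be locally dual everywhere (Theorem \ref{thm:global}).

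\subsection*{Outline and main results}
\paragraph{In \textbf{Section \ref{sec:prelim}}} we recall the linear correspondence in terms of scalar multiplications, and we describe the Legendre transform.

\paragraph{In \textbf{Section \ref{sec:contract}}} we characterise the Courant algebroids that admit a linear structure, first for germs and then globally.

\paragraph{In \textbf{Section \ref{sec:main}}} we prove the main theorem. We deduce the bijection \eqref{eq:bijection}, a linearisation result for Courant relations, and the sharp bound.

\paragraph{In \textbf{Section \ref{sec:global}}} we study global isomorphisms and give the counterexample.

\paragraph{\textbf{Appendix \ref{app}}} proves the convergence of the iteration.

\subsection*{Prerequisites, notation and conventions}
We fix $n\geq1$. An $[n]$-manifold is a graded manifold with finitely many local coordinates, of degrees $0,\ldots,n$. Their number is its \textbf{total dimension}. A \textbf{point} of an $[n]$-manifold $\X$ is a point $p$ of its base, and $T_p\X$ is the graded tangent space. A \textbf{Lie $n$-algebroid} is an $[n]$-manifold with a homological vector field, always written $\Q$. A $\Q$-morphism intertwines these vector fields, and a $\Q$-submanifold is a submanifold to which $\Q$ is tangent.

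A smooth family of morphisms over an interval $I$ is a morphism $I\times\X\to\Y$. Morphisms of germs $(\X,p)\to(\Y,q)$ send $p$ to $q$, and a smooth family of them is a germ along $I\times\{p\}$. Convergence in $C^\infty$ means convergence of all coefficient functions and of all their derivatives, uniformly on compact sets.

\section{Preliminaries}\label{sec:prelim}
The material of this section is known. We include short proofs where we need a version for germs.

\subsection{Courant algebroids and homotheties}
A \textbf{symplectic Lie $n$-algebroid} is a Lie $n$-algebroid $\X$ with a symplectic form $\omega$ of degree $n$ such that $\ldr{\Q}\omega=0$. A \textbf{homothety of ratio $c\in\R$} of $\X$ is a $\Q$-morphism $\varphi\colon\X\to\X$ with $\varphi^*\omega=c\omega$. It is locally invertible if $c\neq0$. An \textbf{isomorphism} of symplectic Lie $n$-algebroids preserves $\Q$ and $\omega$. Two isomorphisms of germs are \textbf{isotopic} if they are joined by a smooth family of isomorphisms of germs. The automorphisms isotopic to the identity form a group.

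By \cite{Roytenberg02}, symplectic Lie $1$-algebroids and their isomorphisms are equivalent to Poisson manifolds and Poisson diffeomorphisms. Symplectic Lie $2$-algebroids and their isomorphisms are equivalent to Courant algebroids and the vector bundle isomorphisms that preserve anchor, bracket and pairing. An invertible homothety is then an automorphism of the anchor and the bracket that rescales the pairing. Lagrangian $\Q$-submanifolds are Dirac structures with support.

If $\M$ is a Lie $n$-algebroid, then $T^*[n]\M$ with the cotangent lift of $\Q$ is a symplectic Lie $n$-algebroid. We write $\widehat f$ for the cotangent lift of an isomorphism $f$ of Lie $n$-algebroids.

\begin{theorem}[{\cite[Proposition 3.2.1]{LiBland12}, \cite[\S4.5]{Jotz19}}]\label{thm:known}
The category of Lie $2$-algebroids is equivalent to the category of VB-Courant algebroids. The VB-Courant algebroid of $\M$ is the Courant algebroid of $T^*[2]\M$, with the second vector bundle structure induced by $T^*[2]\M\to\M$.
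\end{theorem}

\subsection{Linear structures}
Following Grabowski and Rotkiewicz \cite{GrRo09}, we describe a vector bundle by its scalar multiplication.

\begin{definition}
A \textbf{linear structure} on a symplectic Lie $n$-algebroid $\X$, or on a germ $(\X,p)$, is a smooth family $(h_t)_{t\in\R}$ of homotheties, $h_t$ of ratio $t$, with $h_1=\Id$ and $h_sh_t=h_{st}$. Its \textbf{zero section} $\M_h$ is the image of $h_0$. Its \textbf{Euler vector field} is $Z=\partial_t|_{t=1}h_t$, and its \textbf{Liouville form} is $\ip{Z}\omega$.
\end{definition}

The scalar multiplication of $T^*[n]\M\to\M$ is the \textbf{standard} linear structure. The next lemma is a graded form of Nagano's characterisation of cotangent bundles \cite{Nagano68}.

\begin{lemma}\label{lem:cotangent}
Let $h$ be a linear structure on $\X$. Then $\M_h$ is a $\Q$-submanifold, and there is a canonical isomorphism $\X\simeq T^*[n]\M_h$ that sends $h$ to the standard linear structure. The isomorphisms that intertwine two linear structures are the cotangent lifts of the isomorphisms of the zero sections. The same holds for germs.
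\end{lemma}

\begin{proof}
Let $p$ be a fixed point of $h_0$, and set $A_t=T_ph_t$ and $P=\partial_t|_{t=0}A_t$. From $A_sA_t=A_{st}$ we find that $A_0$ and $P$ are idempotents with $A_0P=PA_0=0$, $A_tA_0=A_0$ and $A_tP=tP$. Differentiating $\omega(A_tv,A_tw)=t\omega(v,w)$ at $t=0$ shows that $\ker A_0\cap\ker P=0$. Hence
\begin{equation}\label{eq:projector}
T_ph_t=1-P+tP.
\end{equation}
Take coordinates $(x',\xi')$ centred at $p$ and adapted to $\ker P\oplus\im P$. Then
\begin{equation}\label{eq:coordinates}
x=h_0^*x',\qquad \xi=\partial_t|_{t=0}\,h_t^*\xi'
\end{equation}
are coordinates in which $h_t(x,\xi)=(x,t\xi)$.

The Liouville form $\lambda$ satisfies $h_t^*\lambda=t\lambda$, $\ip{Z}\lambda=0$ and $\dr\lambda=\omega$. So $\lambda=\sum\lambda_a\dr x^a$ with $\lambda_a$ linear in $\xi$, and $(x^a,\lambda_a)$ are coordinates because $\omega$ is nondegenerate. Thus $\lambda$ defines an equivariant morphism $\X\to T^*[n]\M_h$ that pulls back the tautological form to $\lambda$. It is invertible near each point of $\M_h$, hence globally by equivariance. Finally, a vector field or an isomorphism that commutes with the scalar multiplications and preserves $\omega$ also preserves $\lambda$, and is therefore a cotangent lift. This applies in particular to $\Q$.
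\end{proof}

For a linear structure $h$ on a germ $(\X,p)$, we call the idempotent $P_h=P$ in \eqref{eq:projector} its \textbf{projector}. It satisfies $\ker P_h=T_p\M_h$ and
\begin{equation}\label{eq:dualweights}
\omega(P_hv,w)+\omega(v,P_hw)=\omega(v,w).
\end{equation}

A section of $T^*[n]\M\to\M$ is a $1$-form $\alpha$ of degree $n$. We call it \textbf{admissible} if $\dr\alpha=0$ and $\ldr{\Q}\alpha=0$. These are linear conditions. They hold if and only if the graph of $\alpha$ is a Lagrangian $\Q$-submanifold, and also if and only if the fibrewise translation $\tau_\alpha$ is an automorphism of $T^*[n]\M$.

\subsection{Dual Lie $n$-algebroids and Legendre transforms}
A \textbf{$\Q$-vector bundle} is a vector bundle $\V\to\N$ in the category of $[n]$-manifolds, with a homological vector field on $\V$ that commutes with the scalar multiplication $\mu_t$. For $n=1$ these are the VB-algebroids. After the choice of a decomposition, they are $(n+1)$-term representations up to homotopy of $\N$ \cite{GrMe10,JoMePa20}.

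Let $h$ be the standard linear structure on $T^*[n]\V$ and set $k_t=h_t\circ\widehat{\mu_t}$ for $t\neq0$. In base and fibre coordinates $(x,y)$ on $\V$, with momenta $(\xi,\eta)$, we have
\begin{equation}\label{eq:second}
h_t(x,y,\xi,\eta)=(x,y,t\xi,t\eta),\qquad k_t(x,y,\xi,\eta)=(x,ty,t\xi,\eta).
\end{equation}
So $k$ extends to a second linear structure, which commutes with $h$. Its zero section is the conormal bundle of $\N$, that is, the dual $\Q$-vector bundle $\V^*[n]$. Lemma \ref{lem:cotangent} yields an isomorphism
\[\Leg_\V\colon T^*[n]\V\longrightarrow T^*[n](\V^*[n]).\]
Up to signs, this is the \textbf{Legendre transform} of Mackenzie and Xu \cite{MaXu94}, in the graded form used in \cite{Roytenberg99}.

\begin{definition}
Two Lie $n$-algebroids are \textbf{dual} if they are isomorphic to $\V$ and $\V^*[n]$ for some $\Q$-vector bundle $\V\to\N$. Two germs are dual if they are isomorphic to the germs of $\V$ and $\V^*[n]$ at the same point of $\N$.
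\end{definition}

The rank of $\V$ may be zero, so isomorphic Lie $n$-algebroids are dual.

\begin{example}
Let $n=2$, and let $(D\to B;A\to M)$ be a VB-algebroid with core $C$. Then $D[1]\to A[1]$ is a $\Q$-vector bundle. Its dual is the Lie $2$-algebroid $(A\oplus C^*)[1]\oplus B^*[2]$ that corresponds to the VB-Courant algebroid $D\oplus_BD^*_B$ in \cite[\S4.4.2]{Jotz19}. The same Courant algebroid thus comes from this Lie $2$-algebroid and from the Lie algebroid $D\to B$. If $M$ is a point and $B=0$, we get the example of the introduction.
\end{example}

\begin{lemma}\label{lem:commuting}
Let $k$ be a linear structure on $(T^*[n]\M,m)$, where $m$ is a point of $\M$. If $k$ commutes with the standard linear structure $h$, then $(\M,m)$ is the germ of a $\Q$-vector bundle at a point of its zero section, and $k$ is given by \eqref{eq:second}.
\end{lemma}

\begin{proof}
The maps $k_t$ restrict to $\Q$-morphisms $\mu_t$ of $\M=\im h_0$. As in \eqref{eq:coordinates}, there are coordinates with $\mu_t(x,y)=(x,ty)$. Then $\Q(x)$ does not depend on $y$ and $\Q(y)$ is linear in $y$, which gives the $\Q$-vector bundle. For $t\neq0$ the automorphism $h_t\inv k_t$ commutes with $h$, so it equals $\widehat{\mu_t}$ by Lemma \ref{lem:cotangent}.
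\end{proof}

\section{Contractible Courant algebroids}\label{sec:contract}
In this section we show that a path of homotheties suffices to produce a linear structure. The path need not satisfy $\varphi_s\varphi_t=\varphi_{st}$. The rescaling argument is modelled on the linearisation along a submanifold in \cite{BuLiMe19}; see \cite{CaSa24} for the deformation to the normal cone of a Lagrangian in derived geometry.

\subsection{Contractions of germs}
\begin{definition}
A \textbf{contraction} of a germ $(\X,p)$ of symplectic Lie $n$-algebroid is a smooth family $(\varphi_t)_{t\in[0,1]}$ of homotheties of $(\X,p)$, with $\varphi_t$ of ratio $t$. The germ is \textbf{contractible} if it has a contraction.
\end{definition}

On $[0,1]\times\X$ we can write $\varphi^*\omega=t\omega+\dr t\wedge\beta_t$, with $1$-forms $\beta_t$ on $\X$.

\begin{theorem}\label{thm:contraction}
A germ $(\X,p)$ is isomorphic to $(T^*[n]\M,m)$ for some germ $(\M,m)$ of Lie $n$-algebroid if and only if it is contractible. More precisely, for each contraction there is a linear structure with Liouville form $\beta_0$.
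\end{theorem}

\begin{proof}
A linear structure is a contraction. By Lemma \ref{lem:cotangent} it remains to prove the second claim.

We first show that $\varphi_0$ is a submersion onto a submanifold. Let $A_t$ be the Jacobian matrix of $\varphi_t$ in a chart; its entries are germs of graded functions. Since $\omega$ is nondegenerate, $\varphi_t^*\omega=t\omega$ can be written $C_tA_t=t$, where the symplectic adjoint $C_t$ of $A_t$ is smooth in $t$. For $t>0$ the matrix $A_t$ is invertible, so $A_tC_t=t$, and $A_0C_0=0$ by continuity. Differentiating gives $\dot C_0A_0+C_0\dot A_0=1$, and therefore
\begin{equation}\label{eq:regular}
A_0\dot C_0A_0=A_0.
\end{equation}
Choose centred coordinates $(u,w)$ such that the functions $x=\varphi_0^*u$ have independent differentials at $p$ and the functions $\varphi_0^*w$ have zero differential at $p$. Complete $x$ to centred coordinates $(x,y)$. Up to multiplication by invertible matrices on both sides, $A_0$ is $\diag(1,J)$, where $J=\partial(\varphi_0^*w)/\partial y$ vanishes at $p$. By \eqref{eq:regular}, $JDJ=J$ for some matrix $D$. Since $1-JD$ is invertible, $J=0$. Thus $\varphi_0^*w=g(x)$, and after replacing $w$ by $w-g(u)$ we have $\varphi_0^*w=0$.

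So $\varphi_0$ is a submersion onto $\cL=\{w=0\}$. As $\varphi_0$ is a $\Q$-morphism with $\varphi_0^*\omega=0$, the submanifold $\cL$ is an isotropic $\Q$-submanifold. Set $\kappa_t(u,w)=(u,tw)$. By Hadamard's lemma,
\[F_t=\kappa_t\inv\circ\varphi_t,\qquad \omega_t=t\inv\kappa_t^*\omega,\qquad \Q_t=\kappa_t^*\Q\]
extend smoothly to $t=0$. For $t>0$ we have $F_t^*\omega_t=\omega$, and $F_t$ relates $\Q$ to $\Q_t$. The same then holds for $t=0$. Since $\omega$ is nondegenerate, $F_0$ is an invertible germ. Hence it is an isomorphism from $(\omega,\Q)$ to $(\omega_0,\Q_0)$. By construction $\kappa$ is a linear structure for $(\omega_0,\Q_0)$, and we transport it by $F_0$.

Let $Z$ be the Euler vector field of $\kappa$. On $[0,1]\times\X$ we have $\kappa^*\omega=t\omega_t+\dr t\wedge\ip{Z}\omega_t$. Pull this back by $(t,F_t)$ and compare the coefficients of $\dr t$ at $t=0$. This gives $\beta_0=F_0^*(\ip{Z}\omega_0)$.
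\end{proof}

\subsection{Retractions by homotheties}
\begin{theorem}\label{thm:retraction}
A symplectic Lie $n$-algebroid $\X$ is isomorphic to $T^*[n]\M$ for some Lie $n$-algebroid $\M$ if and only if there is a smooth family $(\varphi_t)_{t\in[0,1]}$ of homotheties of $\X$ such that $\varphi_t$ has ratio $t$, is invertible for $t>0$, and satisfies $\varphi_t\varphi_0=\varphi_0$. One can take for $\M$ the image of $\varphi_0$.
\end{theorem}

We use the following consequence of Brouwer's fixed point theorem. Let $f$ be a local diffeomorphism, $U$ an open set and $L\subseteq f(U)$ a compact set. Then $L\subseteq g(U)$ for every continuous $g$ close enough to $f$ in the compact-open topology. It follows that $f$ is injective if it is a limit of maps that are eventually injective on each compact set. The last step of the proof below imitates the construction of basins of attraction in \cite{RoRu88}.

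\begin{proof}
The standard linear structure has the required properties. Conversely, let $\varphi$ be given. The previous proof applies at each point of $\M=\im\varphi_0$, so $\M$ is an isotropic $\Q$-submanifold. The objects $\omega_0$ and $\Q_0$ of that proof are the linearisations of $\omega$ and $\Q$ along $\M$. They are defined on the whole normal bundle $\Y$ of $\M$. The form $\omega_0$ is nondegenerate along $\M$, hence everywhere by homogeneity. The scalar multiplication $h$ of $\Y$ is a linear structure, and so $\Y\simeq T^*[n]\M$.

The map $F_0$ is the normal component of the velocity of $\varphi_t$ at $t=0$. This defines a global morphism $F\colon\X\to\Y$. The same computation as before, in a chart around the image under $\varphi_0$ of any given point, shows that $F$ is a local isomorphism of symplectic Lie $n$-algebroids. It is the identity on $\M$, because $\varphi_t$ fixes $\M$. Its normal derivative along $\M$ is a linear automorphism of $\Y$ over the identity of $\M$, hence the identity by Lemma \ref{lem:cotangent}. Therefore
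\begin{equation}\label{eq:limit}
h_t\inv F\varphi_t\longrightarrow F\quad\text{in $C^\infty$ as $t\to0$.}
\end{equation}

It remains to find a local isomorphism that is bijective on points. Let $K$ be a compact subset of the base of $\X$. The map $F$ is injective on $\varphi_0(K)$, hence on a neighbourhood of it, and this neighbourhood contains $\varphi_t(K)$ for small $t$. So $h_t\inv F\varphi_t$ is injective on $K$ for small $t>0$, and $F$ is injective by \eqref{eq:limit}.

For $t_1,t_2,\ldots\in(0,1]$ set $T_j=t_1\cdots t_j$ and
\[G_j=h_{T_j}\inv F\varphi_{t_j}\cdots\varphi_{t_1}.\]
This is an injective local isomorphism with image $h_{T_j}\inv F(\X)$. Exhaust the base of $\Y$ by compact sets $L_j$. Since $F(\X)$ is a neighbourhood of the zero section, the image of $G_j$ contains $L_j$ if $t_j$ is small. By \eqref{eq:limit}, $G_{j+1}\to G_j$ as $t_{j+1}\to0$.

Fix a complete metric for the $C^\infty$ topology. Once $G_j$ is chosen, take $r_j\in(0,1]$ such that the image of every map within distance $r_j$ of $G_j$ contains $L_j$. Then take $t_{j+1}$ so small that the image of $G_{j+1}$ contains $L_{j+1}$, and that $G_{j+1}$ is within $2^{-j}\min_{i\leq j}r_i$ of $G_j$. The $G_j$ converge to a symplectic $\Q$-morphism $G$, which is thus a local isomorphism. It is injective as a limit of injective maps, and its image contains every $L_j$.
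\end{proof}

\section{Courant isomorphisms and dual Lie 2-algebroids}\label{sec:main}
In this section we describe all isomorphisms of germs between VB-Courant algebroids, and between their analogues of degree $n$, up to isotopy.

\subsection{The main theorem}
\begin{theorem}\label{thm:main}
Let $(\M_1,m_1)$ and $(\M_2,m_2)$ be germs of Lie $n$-algebroids, and let
\[\Phi\colon(T^*[n]\M_1,m_1)\to(T^*[n]\M_2,m_2)\]
be any isomorphism of germs of symplectic Lie $n$-algebroids. Then there are a $\Q$-vector bundle $\V\to\N$, a point $o$ of $\N$, and isomorphisms of germs of Lie $n$-algebroids
\[f_1\colon(\M_1,m_1)\to(\V,o),\qquad f_2\colon(\V^*[n],o)\to(\M_2,m_2)\]
such that $\Phi$ is isotopic to $\widehat{f_2}\circ\Leg_\V\circ\widehat{f_1}$.
\end{theorem}

The linear isomorphisms, which are the ones covered by Theorem \ref{thm:known}, are the composites in which $\V$ has rank zero.

For the proof we fix a germ $(\X,p)$. We call two linear structures on it \textbf{isotopic} if they are conjugate by an automorphism that is isotopic to the identity. We first make the projectors of two linear structures commute, and then the linear structures themselves.

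\subsection{The projector of a linear structure}
\begin{lemma}\label{lem:sameprojector}
Two linear structures $h$ and $k$ with $P_h=P_k$ are isotopic.
\end{lemma}

\begin{proof}
Identify $\X$ with $T^*[n]\M_h$. The Lagrangian $\Q$-submanifold $\M_k$ is tangent to $\M_h$ at $p$, so it is the graph of an admissible form $\alpha$ that vanishes at $p$. The family $\tau_{s\alpha}$ joins $\tau_\alpha$ to the identity. After conjugating $h$ by $\tau_\alpha$, we can therefore assume $\M_h=\M_k$.

Then $k_0$ takes values in the zero section of $h$, so $\psi_t=h_t\inv k_t$ extends smoothly to $t=0$. All $\psi_t$ are automorphisms, and $\psi_1=\Id$. Letting $t\to0$ in $\psi_tk_s=h_s\psi_{ts}$ gives $\psi_0k_s=h_s\psi_0$.
\end{proof}

We need two facts on linear algebraic groups over $\R$.
\begin{enumerate}
\item[(G1)] The smallest algebraic group $\mathbf G$ containing a family of connected algebraic subgroups defined over $\R$ is connected and defined over $\R$. Its Lie algebra is generated by their Lie algebras \cite[\S2.2 and \S7]{Borel91}.
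\item[(G2)] The maximal $\R$-split tori of a connected group $\mathbf G$ are conjugate under $\mathbf G(\R)$ \cite[Theorem 15.14]{Borel91}. The real points of such a torus meet every component of $\mathbf G(\R)$ \cite[\S14]{BoTi65}. Hence these tori are conjugate under the identity component $\mathbf G(\R)^0$.
\end{enumerate}

\begin{lemma}\label{lem:torus}
There is a set $\mathcal P$ of pairwise commuting projectors of linear structures on $(\X,p)$ such that every linear structure is isotopic to one whose projector lies in $\mathcal P$.
\end{lemma}

\begin{proof}
Each linear structure $h$ defines an $\R$-split torus $\{1-P_h+tP_h\}$ in $\operatorname{GL}(T_p\X)$. Let $\mathbf G$ be the smallest algebraic group containing all these tori. By (G1) and \eqref{eq:projector}, the Lie group $\mathbf G(\R)^0$ is generated by the maps $T_ph_t$, where $t>0$ and $h$ runs over all linear structures. Fix a maximal $\R$-split torus of $\mathbf G$, and let $\mathcal P$ be the set of projectors $P_h$ that lie in its Lie algebra.

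Let $k$ be a linear structure. By (G2) there is $g\in\mathbf G(\R)^0$ such that $gP_kg\inv$ lies in this Lie algebra. Write $g=T_pw$, where $w=h^1_{t_1}\cdots h^r_{t_r}$ for linear structures $h^i$ and numbers $t_i>0$. Then $\psi=w\circ k_{1/(t_1\cdots t_r)}$ is an automorphism. Replacing each $t_i$ by $t_i^s$, $s\in[0,1]$, gives an isotopy from the identity to $\psi$. The linear structure $\psi k\psi\inv=wkw\inv$ has projector $gP_kg\inv$.
\end{proof}

\subsection{Construction of commuting linear structures}
The analytic part of the proof is the following proposition, which is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:average}
Let $h$ be a linear structure on $(\X,p)$. Let $\sigma$ be a homothety of $(\X,p)$ of ratio $-1$ such that $\sigma^2=\Id$ and $T_p\sigma$ commutes with $P_h$. Then there is a germ of $\sigma$-invariant Lagrangian $\Q$-submanifold $\cL$ through $p$ with $T_p\cL=T_p\M_h$.
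\end{proposition}

\begin{proposition}\label{prop:commute}
Let $h$ and $k$ be linear structures whose projectors commute. Then there are commuting linear structures $h'$ and $k'$ with $P_{h'}=P_h$ and $P_{k'}=P_k$.
\end{proposition}

\begin{proof}
Write $T_p\X=\bigoplus_{i,j\in\{0,1\}}T_{ij}$, where $P_h=i$ and $P_k=j$ on $T_{ij}$. By \eqref{eq:dualweights}, $\omega$ pairs $T_{ij}$ nondegenerately with $T_{1-i,1-j}$, and trivially with the other three summands.

Apply Proposition \ref{prop:average} to $\sigma=k_{-1}$. We get a $\sigma$-invariant $\Q$-submanifold $\cL$ with tangent space $T_{00}\oplus T_{01}$. By averaging a chart, we find coordinates on $\cL$ each of which is fixed or negated by $\sigma^*$. Let $\N\subseteq\cL$ be defined by the vanishing of the negated ones. Then $T_p\N=T_{00}$, and every function on $\cL$ that is negated by $\sigma^*$ vanishes on $\N$. This applies to the images under $\Q$ of the negated coordinates, and to the fibre coordinates of $k$. So $\N$ is a $\Q$-submanifold of $\M_k$.

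Let $\mathcal C$ be the conormal bundle of $\N$ in $\X\simeq T^*[n]\M_k$. It is a Lagrangian $\Q$-submanifold that is preserved by every $k_t$. Its tangent space is the sum of $T_{00}$ and of the annihilator of $T_{00}$ in $\im P_k=T_{01}\oplus T_{11}$. That is,
\[T_p\mathcal C=T_{00}\oplus T_{01}=T_p\M_h.\]
In $\X\simeq T^*[n]\M_h$, the submanifold $\mathcal C$ is therefore the graph of an admissible form $\gamma$ with $\tau_\gamma(p)=p$ and $T_p\tau_\gamma=\Id$. The linear structure $h'=\tau_\gamma h\tau_\gamma\inv$ has projector $P_h$ and zero section $\mathcal C$.

Since $k_t$ preserves the zero section of $h'$, the family $(h'_s)\inv k_th'_s$ extends smoothly to $s=0$. Let $k'_t$ be its value there. By continuity $k'$ is a linear structure. Its projector is $P_k$, because $P_h$ and $P_k$ commute. Replacing $s$ by $cs$ in the limit gives $(h'_c)\inv k'_th'_c=k'_t$ for all $c\neq0$. So $h'$ and $k'$ commute.
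\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h$ be the standard linear structure on $(\X,p)=(T^*[n]\M_1,m_1)$, and let $k$ be the pull-back by $\Phi$ of the standard linear structure on $T^*[n]\M_2$. By Lemma \ref{lem:torus}, $h$ and $k$ are isotopic to linear structures with commuting projectors. By Proposition \ref{prop:commute} and Lemma \ref{lem:sameprojector}, they are isotopic to commuting linear structures. Hence there is an automorphism $\psi$, isotopic to the identity, such that $k''=\psi\inv k\psi$ commutes with $h$.

Lemma \ref{lem:commuting} gives $\V$ and $f_1$ such that $\Leg_\V\circ\widehat{f_1}$ sends $k''$ to the standard linear structure on $T^*[n](\V^*[n])$. The isomorphism $\Phi\psi$ sends $k''$ to the standard linear structure on $T^*[n]\M_2$. By Lemma \ref{lem:cotangent}, $\Phi\psi=\widehat{f_2}\circ\Leg_\V\circ\widehat{f_1}$ for some $f_2$.
\end{proof}

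\subsection{Classification of contractible germs}
Theorems \ref{thm:contraction} and \ref{thm:main} give the following result, of which \eqref{eq:bijection} is the case $n=2$.

\begin{theorem}\label{thm:bijection}
Duality is an equivalence relation on germs of Lie $n$-algebroids. The assignment $(\M,m)\mapsto(T^*[n]\M,m)$ induces a bijection from the duality classes to the isomorphism classes of contractible germs of symplectic Lie $n$-algebroids.
\end{theorem}

For $n=1$ this says the following. The germs of two linear Poisson manifolds $A_1^*$ and $A_2^*$, at points of the zero sections, are Poisson diffeomorphic if and only if the corresponding germs of $A_1$ and $A_2$ are those of a VB-algebroid and of its dual, at a common zero.

The morphisms in Theorem \ref{thm:known} need not be invertible. They are Dirac relations that are \textbf{linear}, that is, preserved by the product of the standard linear structures. We can also characterise the relations that become linear after Legendre transforms.

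\begin{corollary}
Let $R$ be a germ at $(m_1,m_2)$ of Lagrangian $\Q$-submanifold of the product $\overline{T^*[n]\M_1}\times T^*[n]\M_2$, where the bar reverses the sign of $\omega$. The following are equivalent.
\begin{enumerate}
\item $R$ is preserved by $\varphi^1_t\times\varphi^2_t$ for some contractions $\varphi^i$ of $(T^*[n]\M_i,m_i)$.
\item There are $\Q$-vector bundle structures $\V_i$ on the germs $(\M_i,m_i)$, and isomorphisms $\Psi_i$ isotopic to $\Leg_{\V_i}$, such that $(\Psi_1\times\Psi_2)(R)$ is linear.
\end{enumerate}
\end{corollary}

\begin{proof}
If (2) holds, pull back the standard linear structures by the $\Psi_i$. Assume (1). The pull-back of the symplectic form to $[0,1]\times R$ vanishes, so $\beta^2_0-\beta^1_0$ vanishes on $R$. Let $k^i$ be a linear structure with Liouville form $\beta^i_0$, as in Theorem \ref{thm:contraction}. Since $R$ is Lagrangian, the Euler vector field of $k^1\times k^2$ is tangent to $R$. Thus $R$ is linear for $k^1\times k^2$. Now apply Theorem \ref{thm:main} to the isomorphisms $T^*[n]\M_i\simeq T^*[n]\M_{k^i}$.
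\end{proof}

\subsection{The number of Lie 2-algebroids with a given Courant algebroid}
\begin{theorem}\label{thm:count}
Let $(\X,p)$ be a germ of symplectic Lie $n$-algebroid of total dimension $2d$, with $\Q\neq0$ as a germ. Up to isomorphism, there are at most $2^{d-1}$ germs $(\M,m)$ of Lie $n$-algebroids with $(T^*[n]\M,m)\simeq(\X,p)$. The bound is attained for all $n\geq2$ and $d\geq2$.
\end{theorem}

For a Courant algebroid $\mathsf E\to B$ we have $d=\dim B+\frac12\operatorname{rank}\mathsf E$.

\begin{proof}
By Lemmas \ref{lem:sameprojector} and \ref{lem:torus}, the number in question is at most the cardinality of $\mathcal P$. We may assume that $\mathcal P$ contains an element $P_0$. Choose a basis $e_1,\ldots,e_d$ of $\ker P_0$ of homogeneous common eigenvectors of $\mathcal P$. Let $e^1,\ldots,e^d$ be the $\omega$-dual basis of $\im P_0$. By \eqref{eq:dualweights}, each $P\in\mathcal P$ is given by a vector $\epsilon\in\{0,1\}^d$ via
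\[Pe_i=\epsilon_ie_i,\qquad Pe^i=(1-\epsilon_i)e^i.\]

The vector field $\Q$ vanishes at $p$ for degree reasons, and its linear part commutes with every $P\in\mathcal P$. Assume first that this linear part is nonzero. A nonzero matrix entry joins two basis vectors of different degrees, and each $P$ has the same eigenvalue on both. This imposes an equation $\epsilon_i=\epsilon_j$ with $i\neq j$, or an equation $\epsilon_i=1-\epsilon_j$. At most $2^{d-1}$ vectors satisfy it.

Assume next that the linear part is zero. We claim that $P$ and $1-P$ cannot both lie in $\mathcal P$, which again gives the bound. Otherwise they are the projectors of commuting linear structures $h$ and $k$, by Proposition \ref{prop:commute}. By Lemma \ref{lem:commuting}, $\M_h$ is then a $\Q$-vector bundle over a single point. So $\Q$ is a linear vector field on $\M_h$, and hence on $\X$, in suitable coordinates. This forces $\Q=0$, a contradiction.

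Now let $n\geq2$ and $d\geq2$. For $S\subseteq\{1,\ldots,d-1\}$, let $\M_S$ have a coordinate $\theta$ of degree $1$, coordinates $y_j$ of degree $0$ for $j\notin S$, and coordinates $\eta_j$ of degree $n$ for $j\in S$. Set
\[\Q(\theta)=0,\qquad\Q(y_j)=j\,\theta y_j,\qquad\Q(\eta_j)=-j\,\theta\eta_j.\]
Each $\M_S$ is dual to $\M_\emptyset$. The quadratic part of $\Q$ at the origin defines endomorphisms of the tangent spaces of degrees $0$ and $n$, which are invariants of the germ up to conjugation and a common nonzero factor. The absolute values of all their eigenvalues are $1,\ldots,d-1$, and those in degree $n$ form the set $S$. So the $2^{d-1}$ germs $(\M_S,0)$ are pairwise non-isomorphic.
\end{proof}

\section{Global isomorphisms}\label{sec:global}
A global isomorphism $T^*[n]\M_1\simeq T^*[n]\M_2$ may send the first zero section to a submanifold that is disjoint from the second. In this section we show that Theorem \ref{thm:main} nevertheless controls all germs of $\M_1$ and $\M_2$. Then we show that the resulting local dualities need not come from a global one.

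\subsection{Local duality at all points}
\begin{theorem}\label{thm:global}
Let $\M_1$ and $\M_2$ be Lie $n$-algebroids with $T^*[n]\M_1\simeq T^*[n]\M_2$ as symplectic Lie $n$-algebroids. Then there is a family of $\Q$-vector bundles $\V_i\to\N_i$ such that, up to isomorphism, the germs of $\M_1$ are exactly the germs of the total spaces $\V_i$, and the germs of $\M_2$ are exactly the germs of the total spaces $\V_i^*[n]$.
\end{theorem}

Let $B$ be the base of a symplectic Lie $n$-algebroid $\X$. A \textbf{symmetry} is a local vector field $v$ of degree $0$ with $[v,\Q]=0$ and $\ldr{v}\omega\in\R\omega$. For $b\in B$, let $\nu(b)$ be the dimension of the subspace of $T_bB$ formed by the values of the symmetries defined near $b$. The function $\nu$ is invariant under invertible homotheties.

\begin{lemma}\label{lem:nu}
Let $h$ be a linear structure on $\X$, let $b\in B$ and set $m=h_0(b)$. Then $\nu(b)\geq\nu(m)$. If equality holds, there is an admissible form $\alpha$ on a neighbourhood of $m$ in $\M_h$ with $\tau_\alpha(m)=b$.
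\end{lemma}

\begin{proof}
The manifold $B$ is a vector bundle over the base $M$ of $\M_h$. Let $v$ be a symmetry near $m$, and let $v_{-1}+v_0+\cdots$ be its Taylor expansion along $\M_h$, where $h_t^*v_j=t^jv_j$. The terms are defined on the whole fibres over a neighbourhood of $m$. Since $\Q$ and $\omega$ are homogeneous, $v_{-1}$ and $v_0$ are symmetries, and $\ldr{v_{-1}}\omega=0$. The vector field $v_{-1}$ is vertical and constant along the fibres, so its flow consists of translations by admissible forms. The vector field $v_0$ is linear.

Let $S\subseteq B_m$ and $H\subseteq T_mM$ be the spaces of all values $v_{-1}(m)$ and $v_0(m)$. Then $\nu(m)=\dim S+\dim H$. At $b$, the $v_{-1}$ and the Euler vector field span the vertical space $S+\R b$, and the values of the $v_0$ project onto $H$. Hence
\[\nu(b)\geq\dim(S+\R b)+\dim H\geq\nu(m),\]
and equality forces $b\in S$.
\end{proof}

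\begin{proof}[Proof of Theorem \ref{thm:global}]
We regard $\M_1$ and $\M_2$ as the zero sections of two linear structures $h$ and $k$ on one $\X$. For a point $m$ of $\M_1$, let $O(m)$ be the set of points at which the germ of $\M_1$ is isomorphic to $(\M_1,m)$. Fix $m$, and choose a point $q$ in the closure of $O(m)$ that minimises $\nu$ on this closure. Every point of $O(q)$ is a limit of points of $O(m)$. So $\nu\geq\nu(q)$ on the closure of $O(q)$.

For $t\in[0,1]$ set $b_t=k_t(q)$ and $q_t=h_0(b_t)$. Lemma \ref{lem:nu} and the invariance of $\nu$ give
\begin{equation}\label{eq:nu}
\nu(q_t)\leq\nu(b_t)\leq\nu(q).
\end{equation}
Let $I=\{t\in(0,1]\mid q_t\in O(q)\}$. It contains $1$. If $s$ lies in the closure of $I$ in $[0,1]$, then $\nu(q_s)\geq\nu(q)$, and so \eqref{eq:nu} consists of equalities for $t=s$.

Assume that such an $s$ is positive. Lemma \ref{lem:nu} gives an admissible form $\alpha$ near $q_s$ whose graph passes through $b_s$. The local $\Q$-morphism $h_0\circ k_{t/s}\circ\alpha$ of $\M_1$ sends $q_s$ to $q_t$. It is the identity for $t=s$, so it is a local isomorphism for $t$ near $s$. The germs of $\M_1$ at the $q_t$ are therefore isomorphic to each other for $t$ near $s$, and a neighbourhood of $s$ in $(0,1]$ lies in $I$. Hence $I=(0,1]$.

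We can now take $s=0$, and we get $\nu(k_0(q))=\nu(q)$. By Lemma \ref{lem:nu} applied to $k$, a translation gives an isomorphism of germs
\[(T^*[n]\M_1,q)=(\X,q)\simeq(\X,k_0(q))=(T^*[n]\M_2,k_0(q)).\]
By Theorem \ref{thm:main}, $(\M_1,q)\simeq(\V,o)$ and $(\M_2,k_0(q))\simeq(\V^*[n],o)$ for some $\V\to\N$. Shrink $\N$ so that these isomorphisms are defined near the whole zero sections. Using the scalar multiplications, we see that every germ of $\V$ is a germ of $\M_1$ and that every germ of $\V^*[n]$ is a germ of $\M_2$. Since $q$ is a limit of points of $O(m)$, the germ $(\M_1,m)$ occurs in $\V$. We do this for every point of $\M_1$ and, with the roles exchanged, for every point of $\M_2$.
\end{proof}

A Lie $n$-algebra is a Lie $n$-algebroid over a point. It coincides with its germ, so we obtain a global statement.

\begin{corollary}\label{cor:point}
Two Lie $n$-algebras have isomorphic symplectic Lie $n$-algebroids if and only if they are dual. In particular, let $\g_1$ and $\g_2$ be finite-dimensional real Lie algebras. The quadratic Lie algebras $\g_1\ltimes\g_1^*$ and $\g_2\ltimes\g_2^*$ are isomorphic if and only if $\g_1\simeq\h\ltimes V$ and $\g_2\simeq\h\ltimes V^*$ for a Lie algebra $\h$ and a representation $V$.
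\end{corollary}

\subsection{Example: isomorphic Courant algebroids without a global duality}
\begin{proposition}\label{prop:counter}
There are non-isomorphic Lie algebroids $A_1$ and $A_2$ over $\R$ such that the Courant algebroids $A_1\oplus A_1^*$ and $A_2\oplus A_2^*$ are isomorphic over the identity, while every Lie $2$-algebroid dual to $A_1[1]$ is isomorphic to $A_1[1]$.
\end{proposition}

\begin{proof}
On $\R^6$, with basis $e_0,\ldots,e_5$, fix a Lie bracket $[\cdot\,,\cdot]_0$ isomorphic to that of $\mathfrak{so}(4)$. Let $[\cdot\,,\cdot]_1$ and $[\cdot\,,\cdot]_2$ be the brackets of the semi-direct products $\g_1$ and $\g_2$ of $\R e_0$ with $\R^5$, where $e_0$ acts by the identity and by $\diag(1,1,1,-1,-1)$, respectively. Take a smooth function $a$ that vanishes for $x\leq1$ and is positive for $x>1$. Let $A_i=\R\times\R^6$ have zero anchor and the bracket
\[a(-x)[\cdot\,,\cdot]_0+a(x)[\cdot\,,\cdot]_i\]
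over $x\in\R$. No fibre of $A_1$ is isomorphic to $\g_2$, so $A_1\not\simeq A_2$.

The Courant algebroids $A_i\oplus A_i^*$ are the bundles of the doubles of the fibres. Exchanging $e_4,e_5$ with the dual basis vectors $e^4,e^5$ gives an isomorphism $\g_1\ltimes\g_1^*\to\g_2\ltimes\g_2^*$ that lies in $\operatorname{SO}(6,6)$. This group has two components. Changing the signs of $e_1$ and $e^1$ is an automorphism of $\g_1\ltimes\g_1^*$ in the component that does not contain the identity. So there is an isomorphism $\ell$ of the two doubles in the identity component. Choose a smooth path $\Phi_x$ in $\operatorname{SO}(6,6)$ that equals the identity for $x\leq-1$ and $\ell$ for $x\geq1$. All brackets vanish over $[-1,1]$, so $\Phi$ is an isomorphism of Courant algebroids.

Finally, let $\mu_t$ be the scalar multiplication of a $\Q$-vector bundle structure on $A_1[1]$. For $t>0$ it is an automorphism of $A_1$ isotopic to the identity. It preserves the set $[-1,1]$ over which the fibres are abelian, so it fixes $1$ and $-1$. A vector bundle structure of positive rank on the manifold $\R$ has only one zero. Hence all $\mu_t$ cover the identity of $\R$. The kernel of $\mu_0$ is then a subbundle of $A_1$ consisting of abelian ideals. It is zero over $x<-1$, because $\mathfrak{so}(4)$ is semisimple. So the $\Q$-vector bundle has rank zero.
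\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:average}}\label{app}
We first prove a statement on ordinary manifolds, and then we reduce the graded case to it. The averaging of almost invariant submanifolds is due to Weinstein \cite{Weinstein00}, and Zambon \cite{Zambon06} treats isotropic submanifolds. Their constructions do not keep track of a homological vector field. We use instead a rapidly converging iteration of averages, in the spirit of \cite{Zung06}, together with standard estimates that can be found in \cite[Part II]{Hamilton82}.

\subsection{Averaging graphs}
\begin{lemma}\label{lem:average}
Let $\sigma$ be a smooth involution of an open neighbourhood $W$ of $0$ in $\R^a\times\R^b$. Assume that $\sigma(0)=0$ and that the derivative $\sigma_0$ of $\sigma$ at $0$ preserves both factors. Let $\mathcal S$ be a set of germs of smooth maps from $\R^a$ to $\R^b$, at varying points, such that:
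\begin{enumerate}
\item[(S1)] the germs of the zero map at all points near $0$ lie in $\mathcal S$;
\item[(S2)] if $u,v\in\mathcal S$ are germs at the same point, then $\frac12(u+v)\in\mathcal S$;
\item[(S3)] if $u\in\mathcal S$ has its graph in $W$, and $\sigma$ maps this graph to the graph of a smooth germ $v$, then $v\in\mathcal S$.
\end{enumerate}
Then there are a ball $D$ around $0$ and maps $u_j\colon D\to\R^b$, all of whose germs lie in $\mathcal S$, that converge in $C^\infty$ to a map $u$ with $u(0)=0$ and $Du(0)=0$ whose graph is $\sigma$-invariant near $0$.
\end{lemma}

\begin{proof}
Choose Euclidean norms on the two factors for which $\sigma_0$ is an isometry. Let $|u|_r$ be the supremum of the operator norms of the derivatives of $u$ of orders $0,\ldots,r$. We fix a small $\varepsilon>0$, to be specified below.

\smallskip
\emph{Step 1: extension of $\sigma$.} The map $\chi=\frac12(\Id+\sigma_0\sigma)$ is tangent to the identity at $0$ and satisfies $\chi\sigma=\sigma_0\chi$. After conjugating all data by a dilation, $\chi$ is as $C^4$-close to the identity as we wish on the ball of radius $5$. Cutting off $\chi-\Id$ gives a diffeomorphism $\tilde\chi$ of $\R^a\times\R^b$ that equals $\chi$ on the ball of radius $4$ and the identity outside the ball of radius $5$. Set $\tilde\sigma=\tilde\chi\inv\sigma_0\tilde\chi$ and $\rho=|\tilde\chi|$. For a sufficiently strong dilation we have:
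\begin{itemize}
\item $\tilde\sigma$ is an involution, $\tilde\sigma-\sigma_0$ has compact support, and $|\tilde\sigma-\sigma_0|_4\leq\varepsilon$;
\item $\rho$ is $\tilde\sigma$-invariant and $2$-Lipschitz, with $\rho(0)=0$;
\item $\{\rho<2\}\subseteq W$, and $\tilde\sigma=\sigma$ on this set;
\item the germ of the zero map at $x$ lies in $\mathcal S$ whenever $\rho(x,0)<2$.
\end{itemize}
From now on we write $\sigma$ for $\tilde\sigma$.

\smallskip
\emph{Step 2: two estimates.} Let $u\colon\R^a\to\R^b$ be smooth and compactly supported, with $|u|_1\leq1$. For $\varepsilon\leq\frac14$, the derivative of $g(x)=\pr_1\sigma(x,u(x))$ is within $\frac12$ of a fixed linear isometry, so $g$ is a diffeomorphism of $\R^a$. Hence $\sigma$ maps the graph of $u$ onto the graph of a compactly supported map $u^\sigma$.

By the chain rule, a derivative of order $r\geq1$ of $u^\sigma$ is a sum of products $D^{i_1}u\cdots D^{i_l}u$ with all $i_\mu\geq1$ and $\sum(i_\mu-1)\leq r-1$. The coefficients are bounded, being polynomials in $(Dg)\inv$ and in the derivatives of $\sigma$ of orders $1,\ldots,r$. The Landau--Kolmogorov interpolation inequalities give $|u|_i\leq C(1+|u|_r)^{(i-1)/(r-1)}$ for $1\leq i\leq r$ and $r\geq 2$. Therefore
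\begin{equation}\label{eq:tame}
|u^\sigma|_r\leq C_r(1+|u|_r)\qquad\text{for all }r\geq1.
\end{equation}
The constant $C_r$ does not depend on $u$. For $r\leq4$ it does not depend on $\varepsilon$ or on the dilation either.

Next set $v=u^\sigma$, $e=v-u$ and $w=\frac12(u+v)$, and assume $|w|_2\leq1$. We claim that
\begin{equation}\label{eq:quadratic}
|w^\sigma-w|_0\leq C|e|_0|e|_1,
\end{equation}
with $C\geq1$ independent of $u$, of $\varepsilon$ and of the dilation. Fix $x\in\R^a$. Since $\sigma$ is an involution, it exchanges the graphs of $u$ and $v$. So
\[\sigma(x,u(x))=(x_0,v(x_0)),\qquad\sigma(x,v(x))=(x_1,u(x_1)),\]
with $|x_0-x_1|=O(|e|_0)$. Write $(x',y')=\sigma(x,w(x))$ and $\bar x=\frac12(x_0+x_1)$. Taylor's formula for $\sigma$ gives $x'=\bar x+O(|e|_0^2)$ and
\begin{align*}
y'&=\tfrac12\bigl(v(x_0)+u(x_1)\bigr)+O(|e|_0^2)\\
&=\tfrac12\bigl(w(x_0)+w(x_1)\bigr)+\tfrac14\bigl(e(x_0)-e(x_1)\bigr)+O(|e|_0^2)\\
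&=w(\bar x)+O(|e|_0|e|_1).
\end{align*}
Hence $w^\sigma(x')-w(x')=y'-w(x')=O(|e|_0|e|_1)$. Every $x'\in\R^a$ arises in this way, which proves \eqref{eq:quadratic}.

\smallskip
\emph{Step 3: the iteration.} Set
\[u_0=0,\qquad e_j=u_j^\sigma-u_j,\qquad u_{j+1}=u_j+\tfrac12e_j,\qquad\varepsilon_j=\varepsilon^{(5/4)^j}.\]
We prove by induction that $|u_j|_2\leq1$ and $|e_j|_0\leq\varepsilon_j$. This is clear for $j=0$. Assume it for all $i\leq j$. By \eqref{eq:tame} we have $1+|u_i|_r\leq(C_r+1)^i$, and so
\begin{equation}\label{eq:growth}
|e_i|_r\leq(C_r+1)^{i+1}\qquad\text{for }i\leq j\text{ and all }r\geq1.
\end{equation}
Interpolating between the orders $0$ and $4$ gives $|e_i|_2\leq K^{i+1}\varepsilon_i^{1/2}$, where $K\geq1$ is independent of $\varepsilon$, of the dilation and of $j$. We choose $\varepsilon\leq\frac14$ so small that
\[\sum_{i\geq0}CK^{i+1}\varepsilon_i^{1/4}\leq1.\]
Then $|u_{j+1}|_2\leq\sum_{i\leq j}|e_i|_2\leq1$, and \eqref{eq:quadratic} yields
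\[|e_{j+1}|_0\leq CK^{j+1}\varepsilon_j^{3/2}\leq\varepsilon_j^{5/4}=\varepsilon_{j+1}.\]
This completes the induction.

For each $r$, interpolation between the orders $0$ and $2$$r$ together with \eqref{eq:growth} bounds $|e_j|_r$ by a constant times $\varepsilon_j^{1/2}(C_{2r}+1)^{(j+1)/2}$. This is summable in $j$. So $u_j$ and $u_j^\sigma$ converge in $C^\infty$ to the same map $u$, whose graph is $\sigma$-invariant. Since $\sigma(0)=0$ and $\sigma_0$ preserves $\R^a\times\{0\}$, all $u_j$ satisfy $u_j(0)=0$ and $Du_j(0)=0$. The same holds for $u$.

\smallskip
\emph{Step 4: the germs lie in $\mathcal S$.} Set $c_0=2$ and $c_{j+1}=c_j-\varepsilon_j$, so that $c_j\geq1$ for all $j$. We claim that the germ of $u_j$ at $x$ lies in $\mathcal S$ whenever $\rho(x,u_j(x))<c_j$. This holds for $j=0$. If it holds for $u_j$, then it holds for $u_j^\sigma$ with the same constant, by (S3) and the invariance of $\rho$. Now assume $\rho(x,u_{j+1}(x))<c_{j+1}$. The points $(x,u_j(x))$ and $(x,u_j^\sigma(x))$ are within $\varepsilon_j/2$ of $(x,u_{j+1}(x))$, so $\rho<c_j$ at both. By (S2), the germ of $u_{j+1}$ at $x$ lies in $\mathcal S$.

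Finally $|u_j(x)|\leq|x|$, so $\rho(x,u_j(x))\leq4|x|$. We take for $D$ the open ball of radius $\frac14$.
\end{proof}

\subsection{Reduction of the graded case}
Let $\Lambda$ be the exterior algebra on $n$ generators of degree $1$. For an $[n]$-manifold $\M$, let $\M(\Lambda)$ be the ordinary manifold of its $\Lambda$-points; compare the geometrisation in \cite{HeJo23}. Over a chart with base $U$ it is $U\times\prod_z\Lambda^{|z|}$, where $z$ runs over the coordinates of positive degree. By substitution, a function $f$ of degree $i$ defines a map $f_\Lambda$ to $\Lambda^i$ that is polynomial along the fibres over $U$. A morphism $F$ defines a smooth map $F_\Lambda$, compatibly with composition. We need two observations.
\begin{enumerate}
\item[(L1)] If $f$ has degree at most $n$, then its coefficient functions are fixed linear combinations of the fibre derivatives of $f_\Lambda$ along $U\times\{0\}$.
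\item[(L2)] The derivative of $F_\Lambda$ at a point over $m\in U$ is block triangular with respect to the degree. Its $i$-th diagonal block is the degree $i$ part of $T_mF$, tensored with the identity of $\Lambda^i$. At $(m,0)$ it is block diagonal.
\end{enumerate}
The second is immediate in coordinates. For the first, distinct monomials define polynomial maps of distinct multidegrees in the variables $z$. A nonzero monomial of degree at most $n$ defines a nonzero map. To see this, assign to its factors products of pairwise disjoint sets of generators of $\Lambda$, and substitute for each $z$ the sum of the products assigned to it.

\begin{proof}[Proof of Proposition \ref{prop:average}]
Identify $\X$ with $T^*[n]\M_h$, and take coordinates $x$ centred at $p$, with momenta $\xi$. The $\Lambda$-points of a small $\sigma$-invariant neighbourhood of $p$ form an open set $W\subseteq\R^a\times\R^b$, where the two factors correspond to $x$ and $\xi$. Since $T_p\sigma$ commutes with $P_h$, (L2) shows that the derivative of $\sigma_\Lambda$ at $0$ preserves both factors.

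Let $\mathcal S$ be the set of germs of the maps $\alpha_\Lambda$, where $\alpha$ is a local admissible form on $\M_h$, seen as a section $\xi=\alpha(x)$. Then (S1) and (S2) hold because admissibility is a linear condition. For (S3), assume that $\sigma_\Lambda$ maps a germ of the graph of $\alpha_\Lambda$ to the graph of a smooth germ $v$. Then $(h_0\circ\sigma\circ\alpha)_\Lambda$ has an invertible derivative at the point in question. By (L2), $h_0\circ\sigma\circ\alpha$ is a local isomorphism at the underlying point. So the image under $\sigma$ of the graph of $\alpha$ is locally the graph of a form $\beta$. This image is a Lagrangian $\Q$-submanifold, so $\beta$ is admissible, and $v=\beta_\Lambda\in\mathcal S$.

Let $D$, $u_j$ and $u$ be given by Lemma \ref{lem:average}, and set $U=\{m\mid(m,0)\in D\}$. By (L1), the germ of $u_j$ at $(m,0)$ comes from a unique germ of admissible form at $m$. These germs glue to an admissible form $\alpha_j$ over $U$. Since $u_j$ is locally polynomial along the fibres and $D$ is convex, $u_j=(\alpha_j)_\Lambda$ on the part of $D$ over $U$. By (L1) again, the $\alpha_j$ converge in $C^\infty$ to a form $\alpha$. It is admissible, and $u=\alpha_\Lambda$ near $0$.

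Let $\cL$ be the graph of $\alpha$. It is a Lagrangian $\Q$-submanifold. Since $u(0)=0$ and $Du(0)=0$, it passes through $p$ with tangent space $T_p\M_h$. The functions $\sigma^*(\xi-\alpha(x))$ have degree at most $n$, and they vanish on the $\Lambda$-points of $\cL$ near $0$. By (L1) they vanish on $\cL$ near $p$. So $\cL$ is $\sigma$-invariant.
\end{proof}

\end{document}
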